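# Lusztig's theorem on homomorphisms from $A_5$, by a second-derivative test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig counted the conjugacy classes of homomorphisms with finite centralizer from $A_5$ to a simply laced adjoint group, and showed that $E_8$ has exactly one. We give a short proof, valid for all root systems and in all characteristics other than $2,3,5$. One Hessian estimate on a product of three conjugacy classes in a compact group yields both existence and uniqueness. The estimate comes down to $\cot\frac{\pi}{5}<\cot\frac{\pi}{6}$.

## 1. Introduction

Write
$$A_5=\langle x_2,x_3,x_5\mid x_2^2=x_3^3=x_5^5=x_2x_3x_5=1\rangle .$$
The index $n$ always runs over $2,3,5$. Let $k$ be an algebraically closed field of characteristic $0$ or $p\ge7$, and let $G$ be a connected semisimple adjoint group over $k$.

A *regular triple* consists of conjugacy classes $C_n\ni g_n$ with $g_n^n=1$ and
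$$\dim C_2+\dim C_3+\dim C_5=2\dim G .$$
This is the condition of [Lu, 1.7], written with dimensions instead of numbers of roots. A homomorphism $\psi:A_5\to G$ has *type* $(C_n)$ if $\psi(x_n)\in C_n$. It is *regular* if its centralizer is finite.

**Theorem A** ([Lu, Theorem 4.5] for simply laced $G$). *Let $(C_n)$ be a regular triple. Let $N$ be the order of the centre of the simply connected cover of $G$, and let $N_n$ be the number of components of $Z_G(g_n)$. Then every homomorphism $A_5\to G$ of type $(C_n)$ is regular, and these homomorphisms form exactly*
$$\frac{N}{N_2N_3N_5}$$
*conjugacy classes.*

### Previous work

Frey [Fr] classified the homomorphisms from $A_5$ to $E_6(\mathbb C)$ and $E_7(\mathbb C)$, and the non-regular ones to $E_8(\mathbb C)$. Lusztig [Lu] proved Theorem A by counting points over finite fields, following a suggestion of Serre. His proof uses Deligne–Lusztig theory, the classification of characters of finite reductive groups, and computer-checked inequalities for Weyl group representations.

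Two geometric approaches are available in characteristic $0$.

- The convexity theorem of Alekseev, Malkin and Meinrenken [AMM, §7] implies that multiplication of conjugacy classes in a simply connected compact group has connected fibres. This yields the uniqueness part of the problem, but does not say which fibres are nonempty.
- Jin and Wang [JW, §14] recently proved a local-to-global realization theorem for central extensions of spherical rotation groups, using equivariant bundles on $\mathbb P^1$. Their Corollary 14.2 reduces elliptic representations of the binary tetrahedral, octahedral and icosahedral groups in a simply connected compact group to triples of conjugacy classes.

### What is new

Our contribution is the proof. It uses none of the results above, and it needs no characters of groups of Lie type, bundles, symplectic geometry or case analysis. We deduce Theorem A from the following statement, which we prove by finite-dimensional calculus.

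**Theorem B.** *Let $K$ be a compact, connected, simply connected Lie group. Let $C_n\ni g_n$ be conjugacy classes with $\operatorname{Ad}(g_n)^n=1$. Then $\sum\dim C_n\le 2\dim K$. If equality holds, every fibre of*
$$\mu:C_2\times C_3\times C_5\to K,\qquad (a,b,c)\mapsto abc,$$
*is nonempty and connected, and $\mu^{-1}(1)$ is a single orbit under conjugation by $K$.*

The new step is Lemma 4: composing $\mu$ with a function without critical points creates only critical points of index at least $2$. The absence of index $0$ gives existence, and the absence of index $1$ gives uniqueness.

The topological principle used here is classical. It appears in Bott's proof of periodicity [Mi, §22] and in Atiyah's convexity theorem [At]. The space of components of fibres is a device used in [CDM]. We prove what we need in §2.

Apart from basic structure theory, §§2–4 use two textbook facts [Bo]:

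- In a compact connected Lie group, the centralizer of a torus is connected.
- If the group is also simply connected, the centralizer of every element is connected.

The passage from compact groups to $k$ is a known general principle for finite groups of order prime to the characteristic. We include a proof in §5.

## 2. A criterion for connected fibres

The *index* of a critical point is the largest dimension of a subspace on which the Hessian is negative definite. Critical points are allowed to be degenerate. Manifolds are nonempty and have no boundary.

**Lemma 1.** *Let $U$ be a connected manifold and $f:U\to[0,\infty)$ a proper smooth function. Suppose that every critical point with $f>0$ has index at least $2$. Then $f^{-1}(0)$ is nonempty and connected.*

*Proof.* A point with $f>0$ is not a local minimum. Since $f$ attains its minimum, $f^{-1}(0)$ is nonempty.

We claim that each point $m$ with $f(m)=c>0$ has a neighbourhood $\Omega$ such that $\Omega\cap\{f<c\}$ is connected. At a regular point this is clear, since $f$ can be taken as a coordinate.

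At a critical point, choose coordinates $(x,y)\in\mathbb R^2\times\mathbb R^{d-2}$ centred at $m$, and $r>0$, such that $f$ is strictly concave in $x$ for $|x|,|y|\le r$. Then $f(x,0)<c$ for $|x|=r$. So for small $\varepsilon>0$ we have $f<c$ on the connected set
$$\Sigma=\{|x|=r,\ |y|\le\varepsilon\}.$$
Put $\Omega=\{|x|\le r,\ |y|\le\varepsilon\}$. Each point of $\Omega$ lies on a segment with $y$ constant and both ends in $\Sigma$. By concavity, $f$ is non-increasing from that point towards one of the ends. This proves the claim.

Thus, for $c>0$, each point of $\{f\le c\}$ lies in the closure of $\{f<c\}$ and has a neighbourhood meeting only one component of $\{f<c\}$. Hence the closures of these components partition $\{f\le c\}$ into relatively open sets.

Now take $a,b\in f^{-1}(0)$. Let $S_t$ be the component of $a$ in the compact set $\{f\le t\}$, and put $c=\inf\{t:b\in S_t\}$. This is finite because $U$ is path connected. The set $\bigcap_{t>c}S_t$ is connected, being a nested intersection of compact connected sets. It lies in $\{f\le c\}$ and contains $a$ and $b$.

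If $c>0$, the partition above shows that $a$ and $b$ are joined by a path in the open set $\{f<c\}$. The maximum of $f$ on this path is less than $c$, contradicting the definition of $c$. So $c=0$, and $f^{-1}(0)$ is connected. ∎

**Lemma 2.** *Let $\mu:M\to Y$ be a smooth map of compact connected manifolds, with $Y$ simply connected. Assume:*

$(*)$ *if $\varphi$ is a smooth real function near $\mu(m)$ with $d\varphi_{\mu(m)}\neq0$, and $m$ is a critical point of $\varphi\circ\mu$, then its index is at least $2$.*

*Then every fibre of $\mu$ is nonempty and connected.*

*Proof.* Let $B\cong\mathbb R^d$ be a chart of $Y$, let $U$ be a component of $\mu^{-1}(B)$, and let $y\in B$. The map $U\to B$ is proper. By $(*)$, Lemma 1 applies to $f=|\mu-y|^2$ on $U$. So $U$ contains exactly one component of $\mu^{-1}(y)$, for every $y\in B$.

Let $\widehat Y$ be the set of components of fibres of $\mu$, with the quotient topology from $M$. The sets $U$ have disjoint open images in $\widehat Y$, which together form the part of $\widehat Y$ over $B$. Each of these images maps bijectively to $B$. This bijection is a homeomorphism because $U\to B$ is a closed map.

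Thus $\widehat Y\to Y$ is a covering. It is nonempty and connected because $M$ is. Since $Y$ is simply connected, it has exactly one sheet. ∎

## 3. Proof of Theorem B

We need an identity that [Lu, 1.3] attributes to Serre.

**Lemma 3.** *Let $V$ be a finite-dimensional representation of $A_5$ over a field of characteristic other than $2,3,5$. Then*
$$\sum_n\dim V^{x_n}=\dim V+2\dim V^{A_5}.$$

*Proof.* Let $A_5$ act on the sphere as the rotation group of the icosahedron. The $62$ poles of the rotations form the $A_5$-set $\coprod_n A_5/\langle x_n\rangle$. Each nontrivial element fixes exactly two poles. So this permutation module has the same (Brauer) character as the regular module plus two trivial modules, and is therefore isomorphic to that sum. Apply $\operatorname{Hom}_{A_5}(-,V)$. ∎

Let $K$ and $C_n$ be as in Theorem B. Fix an invariant inner product on $\mathfrak k=\operatorname{Lie}K$, and write $g\xi$ for $\operatorname{Ad}(g)\xi$. Put
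$$\delta=2\dim K-\sum_n\dim C_n=\sum_n\dim\mathfrak k^{g_n}-\dim\mathfrak k .$$
We argue by induction on $\dim K$. The theorem is obvious for the trivial group, so assume it for all groups of smaller dimension than $K$.

**Lemma 4.** *If $\delta\le0$, then $\mu:C_2\times C_3\times C_5\to K$ satisfies $(*)$.*

*Proof.* Let $m=(g_2,g_3,g_5)$ and $\varphi$ be as in $(*)$. Put $g=g_2g_3g_5$, and define the nonzero vector $X\in\mathfrak k$ by
$$\varphi(e^\eta g)=\varphi(g)+\langle X,\eta\rangle+O(|\eta|^2).$$

*Step 1: the Hessian.* Put $q_2=1$, $q_3=g_2$, $q_5=g_2g_3$ and $h_n=q_ng_nq_n^{-1}\in C_n$. For $\xi=(\xi_n)\in\mathfrak k^3$, let $m_\xi(t)$ be the triple obtained by conjugating $g_n$ by $q_n^{-1}e^{t\xi_n}q_n$. Its $n$-th entry is $q_n^{-1}e^{t\xi_n}e^{-th_n\xi_n}q_ng_n$, so the product telescopes:
$$\mu(m_\xi(t))=\Big(\prod_{n=2,3,5}e^{t\xi_n}e^{-th_n\xi_n}\Big)g=e^{\eta(t)}g .$$
With $u_n=(1-h_n)\xi_n$, the Campbell–Hausdorff formula gives
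$$\eta(t)=t\sum_n u_n+\frac{t^2}{2}\Big([u_2,u_3+u_5]+[u_3,u_5]+\sum_n[\xi_n,u_n]\Big)+O(t^3).\tag{1}$$

Since $m$ is critical, $X$ is orthogonal to each $(1-h_n)\mathfrak k$. Hence $h_nX=X$.

If $u_2+u_3+u_5=0$, the linear term and the first bracket in (1) vanish. The value of the Hessian of $\varphi\circ\mu$ on $m_\xi'(0)$ is then
$$Q(\xi)=\langle[X,u_3],u_5\rangle+\sum_n\langle[X,\xi_n],u_n\rangle.\tag{2}$$

*Step 2: a dimension count.* The operator $\operatorname{ad}X$ is skew and commutes with each $h_n$. So there is an orthogonal decomposition, stable under each $h_n$,
$$\mathfrak k=\mathfrak l\oplus\bigoplus_{\theta>0}V_\theta ,$$
where $\mathfrak l=\ker\operatorname{ad}X$ and $(\operatorname{ad}X)^2=-\theta^2$ on $V_\theta$. Write $\mathfrak l=\mathfrak z\oplus\mathfrak l'$, where $\mathfrak z$ is the centre and $\mathfrak l'$ is semisimple. We have $\mathfrak z\neq0$, since $X\in\mathfrak z$.

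The $h_n$ lie in $Z_K(X)$, which is connected because it is the centralizer of the torus $\overline{\exp\mathbb RX}$. So they act trivially on $\mathfrak z$ and by inner automorphisms on $\mathfrak l'$. Apply the inequality of Theorem B, by induction, to the simply connected compact group with Lie algebra $\mathfrak l'$. It gives
$$\sum_n\dim\mathfrak l^{h_n}\ge3\dim\mathfrak z+\dim\mathfrak l'>\dim\mathfrak l .$$
Since $\delta\le0$, some $V=V_\theta$ must satisfy $\sum_n\dim V^{h_n}<\dim V$.

Make $V$ a Hermitian space by letting $i$ act as $\theta^{-1}\operatorname{ad}X$. We keep writing $\langle\,,\rangle$ for the real inner product. The $h_n$ are unitary on $V$. Hence the orthogonal complement $D$ of $\sum_nV^{h_n}$ in $V$ is a nonzero complex subspace.

*Step 3: negative directions.* For $v\in D$, put
$$u_5=v,\qquad u_3=\sqrt3\,iv,\qquad u_2=-u_3-u_5 .$$
These are the sides of a triangle with angles $\frac\pi2,\frac\pi3,\frac\pi6$. Let $\xi_n\in V$ be the unique solution of $(1-h_n)\xi_n=u_n$ that is orthogonal to $V^{h_n}$.

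On the eigenspace of $h_n$ with eigenvalue $e^{2\pi ij/n}$, where $0<j<n$, we have
$$(1-h_n)^{-1}=\tfrac12+\tfrac i2\cot\tfrac{\pi j}{n}.$$
These eigenspaces are orthogonal and $|\cot\frac{\pi j}n|\le\cot\frac\pi n$. Therefore
$$\langle i\xi_n,u_n\rangle\le\tfrac12\cot\tfrac\pi n\,|u_n|^2 .$$
Also $\langle iu_3,u_5\rangle=-\sqrt3\,|v|^2$. Substituting in (2), with $\cot\frac\pi2=0$ and $\cot\frac\pi3=\frac1{\sqrt3}$, we get
$$Q(\xi)\le\theta\Big(-\sqrt3+\frac{\sqrt3}2+\frac12\cot\frac\pi5\Big)|v|^2=\frac\theta2\Big(\cot\frac\pi5-\cot\frac\pi6\Big)|v|^2 .$$

This is negative for $v\ne0$. So the real-linear map $v\mapsto m_\xi'(0)$ is injective, and the Hessian is negative definite on its image. The index is at least $\dim_{\mathbb R}D\ge2$. ∎

*End of the proof of Theorem B.* If $\delta>0$ there is nothing to prove, so suppose $\delta\le0$. By Lemmas 4 and 2, every fibre of $\mu$ is nonempty and connected.

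Take any $m=(g_n)\in\mu^{-1}(1)$. Then $x_n\mapsto\operatorname{Ad}g_n$ is a representation of $A_5$ on $\mathfrak k$, and Lemma 3 gives $\delta=2\dim\mathfrak k^{A_5}$. Hence $\delta=0$ and $\mathfrak k^{A_5}=0$. In particular, $m$ has finite stabilizer in $K$.

By (1), the image of $d\mu_m$ has orthogonal complement $\bigcap_n\mathfrak k^{h_n}$. This is zero, because the $h_n$ generate the same group as the $g_n$. So $1$ is a regular value, and $\mu^{-1}(1)$ is a connected manifold of dimension $2\dim K-\dim K=\dim K$. The orbit of $m$ is a compact submanifold of the same dimension, so it is all of $\mu^{-1}(1)$. ∎

## 4. The count in a compact adjoint group

Define regular triples in compact groups as in §1, using real dimensions.

**Proposition 5.** *Let $K$ be a compact connected Lie group with trivial centre, and let $Z$ be the centre of its universal cover $\widetilde K$. Let $(C_n)$ be a regular triple in $K$, let $g_n\in C_n$, and put $N_n=|\pi_0Z_K(g_n)|$. Then the homomorphisms $A_5\to K$ of type $(C_n)$ form exactly $|Z|/(N_2N_3N_5)$ conjugacy classes. Moreover, no prime $p\ge7$ divides $|Z|$.*

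*Proof.* Choose lifts $\tilde g_n\in\widetilde K$ of the $g_n$, with conjugacy classes $\widetilde C_n$. As in [Lu, 3.18], consider the subgroups
$$Z_n=\{z\in Z:z\widetilde C_n=\widetilde C_n\}.$$
The map $h\mapsto\tilde h\tilde g_n\tilde h^{-1}\tilde g_n^{-1}$, where $\tilde h$ is any lift of $h$, is a continuous homomorphism from $Z_K(g_n)$ onto $Z_n$. Its kernel is the image of the connected group $Z_{\widetilde K}(\tilde g_n)$. Hence $|Z_n|=N_n$.

If $z\tilde g_n$ is conjugate to $\tilde g_n$, then $z^n=1$, because $\tilde g_n^{\,n}$ is central. So the three groups $Z_n$ have coprime orders, and $|Z_2Z_3Z_5|=N_2N_3N_5$.

For $z\in Z$, apply Theorem B to $(\widetilde C_2,\widetilde C_3,z^{-1}\widetilde C_5)$. It shows that
$$F_z=\{(a,b,c)\in\widetilde C_2\times\widetilde C_3\times\widetilde C_5:abc=z\}$$
is a single $\widetilde K$-orbit. The images of the $F_z$ in $K^3$ are therefore exactly the conjugacy classes of homomorphisms of type $(C_n)$.

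Two points of $\prod\widetilde C_n$ have the same image exactly when they differ by an element of $Z_2\times Z_3\times Z_5$. So $F_z$ and $F_{z'}$ have the same image exactly when $z'\in zZ_2Z_3Z_5$. This gives the count.

Finally, let $p\ge7$ be prime, and choose the lifts $\tilde g_n$ of order prime to $p$. Any $z\in Z$ equals $abc$ for some $(a,b,c)\in F_z$. The group $\langle a,b,c\rangle$ is finite and has a central subgroup of index dividing $60$. Its Sylow $p$-subgroup is thus central, and is a direct factor by the Schur–Zassenhaus theorem. The elements $a,b,c$ lie in the complementary factor, so $z$ has order prime to $p$. ∎

## 5. Passing to the field $k$

Let $\mathbf G$ be the split group over $\mathbb Z$ with $\mathbf G_k=G$, and let $\mathbf T$ be a split maximal torus. Let $K\subset\mathbf G(\mathbb C)$ be a maximal compact subgroup containing the maximal compact subgroup of $\mathbf T(\mathbb C)$.

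For a finite group $\Gamma$ and a group $H$, let $\mathcal R(H)$ be the set of $H$-conjugacy classes of homomorphisms $\Gamma\to H$. The next lemma is known; see Larsen's appendix to [GR], and compare [DHKM, Appendix A].

**Lemma 6.** *Let $\Gamma$ be any finite group. Each of the following maps induces a bijection on $\mathcal R$:*

1. *$K\to\mathbf G(\mathbb C)$;*
2. *$\mathbf G(F)\to\mathbf G(F')$, for algebraically closed fields $F\subset F'$ in which $|\Gamma|\ne0$;*
3. *$\mathbf G(\overline{\mathbb Z}_p)\to\mathbf G(\overline{\mathbb F}_p)$, for $p\nmid|\Gamma|$;*
4. *$\mathbf G(\overline{\mathbb Z}_p)\to\mathbf G(\overline{\mathbb Q}_p)$, for $p\nmid|\Gamma|$.*

*Proof.* (1) Every finite subgroup is conjugate into $K$. If $g$ conjugates one homomorphism into $K$ to another, then $g^*g$ centralizes the first. Hence the factor $g(g^*g)^{-1/2}\in K$ of the polar decomposition effects the same conjugation.

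(2) For every homomorphism we have $H^1(\Gamma,\operatorname{Lie}\mathbf G_F)=0$. So every orbit in the variety $\operatorname{Hom}(\Gamma,\mathbf G_F)$ is open, by Weil's tangent space argument [We]. The orbits are therefore the connected components, and in particular they are closed. Components are unchanged by extension from $F$ to $F'$.

In (3) and (4) we may work over a sufficiently large finite extension $E$ of $\mathbb Q_p$. Let $O$ be its ring of integers and $\varpi$ a uniformizer.

(3) The map $\mathbf G(O)\to\mathbf G(O/\varpi)$ is surjective with pro-$p$ kernel. By Schur–Zassenhaus, homomorphisms from $\Gamma$ lift, uniquely up to conjugation by the kernel.

(4) A finite subgroup of $\mathbf G(E)$ is conjugate into $\mathbf G(O)$ after enlarging $E$; see [Se]. Indeed, it fixes a point of the Bruhat–Tits building [Ti], and hence the barycentre of a facet. After a ramified extension, this barycentre is conjugate to the standard vertex, whose stabilizer is $\mathbf G(O)$. This proves surjectivity.

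For injectivity, let $\psi,\psi':\Gamma\to\mathbf G(O)$ be conjugate in $\mathbf G(E)$. The Cartan decomposition [Ti] says that $\mathbf G(E)$ is the union of the sets $\mathbf G(O)\lambda(\varpi)\mathbf G(O)$, where $\lambda$ runs over the cocharacters of $\mathbf T$. So we may assume $\psi'=\lambda(\varpi)\psi\lambda(\varpi)^{-1}$.

Embed $\mathbf G$ in $GL_d$ over $O$ so that $\lambda(t)=\operatorname{diag}(t^{a_i})$. Then $\psi'_{ij}=\varpi^{a_i-a_j}\psi_{ij}$. The reductions modulo $\varpi$ therefore satisfy
$$\bar\psi_{ij}=0\ \ (a_i<a_j),\qquad \bar\psi'_{ij}=0\ \ (a_i>a_j),\qquad \bar\psi_{ij}=\bar\psi'_{ij}\ \ (a_i=a_j).$$
Hence
$$\lim_{t\to0}\lambda(t)\bar\psi\lambda(t)^{-1}=\lim_{t\to0}\lambda(t)^{-1}\bar\psi'\lambda(t).$$
Orbits are closed, so $\bar\psi$ and $\bar\psi'$ are conjugate over $\overline{\mathbb F}_p$. Now apply (3). ∎

**Proof of Theorem A.** The maps of Lemma 6 connect $K$ to $G=\mathbf G(k)$. In characteristic $0$ we pass through $\mathbb C\supset\overline{\mathbb Q}\subset k$. In characteristic $p$ we pass through
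$$\mathbb C\supset\overline{\mathbb Q}\subset\overline{\mathbb Q}_p\supset\overline{\mathbb Z}_p\to\overline{\mathbb F}_p\subset k .$$
Apply the lemma to $A_5$ and to its subgroups $\langle x_n\rangle$. The resulting bijections commute with restriction. So $(C_n)$ corresponds to a triple of classes in $K$, and the two triples have equally many conjugacy classes of homomorphisms.

We may take $g_n\in\mathbf T(k)$. The maps above identify the $n$-torsion subgroups of the tori, compatibly with the roots and the Weyl group $W$. For $s$ in the torus, put $\Phi_s=\{\alpha:\alpha(s)=1\}$. In both $K$ and $G$, the dimension of the class of $s$ is the number of roots outside $\Phi_s$, and the component group of its centralizer is $\operatorname{Stab}_W(s)/W(\Phi_s)$. So the triple in $K$ is regular and has the same numbers $N_n$.

The number $N$ equals $|Z|$ in characteristic $0$, and the prime-to-$p$ part of $|Z|$ in characteristic $p$. By Proposition 5, $N=|Z|$ in both cases, and there are exactly $N/(N_2N_3N_5)$ classes.

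Finally, let $\psi$ have type $(C_n)$, and put $\mathfrak g=\operatorname{Lie}G$. Lemma 3 gives
$$2\dim\mathfrak g^{A_5}=2\dim G-\sum_n\dim C_n=0 .$$
So the centralizer of $\psi$ is finite. ∎

**Corollary** (Lusztig). *Up to conjugacy there is exactly one regular homomorphism $A_5\to E_8(k)$.*

*Proof.* Since $60\ne0$ in $k$, the centralizer of a homomorphism has Lie algebra $\mathfrak g^{A_5}$. By Lemma 3, the type of a regular homomorphism is therefore a regular triple.

The classes of elements with $g^n=1$ are read off from the extended Dynkin diagram [Ka, §8.6]. For $n=2,3,5$ the least centralizer dimensions are $120$, $80$ and $48$. Each is attained by a single class, with centralizer of type $D_8$, $A_8$ and $A_4A_4$ respectively. As $120+80+48=248$, these classes form the only regular triple. Here $N=N_2=N_3=N_5=1$, so Theorem A gives one class. ∎

## References

[AMM] A. Alekseev, A. Malkin, E. Meinrenken, *Lie group valued moment maps*, J. Differential Geom. 48 (1998), 445–495.

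[At] M. F. Atiyah, *Convexity and commuting Hamiltonians*, Bull. London Math. Soc. 14 (1982), 1–15.

[Bo] N. Bourbaki, *Groupes et algèbres de Lie*, Chapitre IX, §§2 and 5.

[CDM] M. Condevaux, P. Dazord, P. Molino, *Géométrie du moment*, Travaux du Séminaire Sud-Rhodanien de Géométrie I, Lyon, 1988.

[DHKM] J.-F. Dat, D. Helm, R. Kurinczuk, G. Moss, *Moduli of Langlands parameters*, arXiv:2009.06708.

[Fr] D. D. Frey, *Conjugacy of $\mathrm{Alt}_5$ and $SL(2,5)$ subgroups of $E_8(\mathbb C)$*, Mem. Amer. Math. Soc. 133 (1998), no. 634; companion papers in J. Algebra 202 (1998) and J. Group Theory 4 (2001).

[GR] R. L. Griess, A. J. E. Ryba, *Embeddings of $PGL_2(31)$ and $SL_2(32)$ in $E_8(\mathbb C)$*, with appendices by M. Larsen and J.-P. Serre, Duke Math. J. 94 (1998), 181–211.

[JW] B. Jin, Z. Wang, *Spectral reciprocity for reductive groups*, arXiv:2611.34633 (2026).

[Ka] V. G. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.

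[Lu] G. Lusztig, *Homomorphisms of the alternating group $\mathcal A_5$ into reductive groups*, J. Algebra 260 (2003), 298–322; arXiv:math/0202111.

[Mi] J. Milnor, *Morse theory*, Princeton University Press, 1963.

[Se] J.-P. Serre, *Exemples de plongements des groupes $PSL_2(\mathbf F_p)$ dans des groupes de Lie simples*, Invent. Math. 124 (1996), 525–562.

[Ti] J. Tits, *Reductive groups over local fields*, Proc. Sympos. Pure Math. 33, Part 1 (1979), 29–69.

[We] A. Weil, *Remarks on the cohomology of groups*, Ann. of Math. 80 (1964), 149–157.
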